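\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A short proof of Theorem $\star$]{A short proof of Theorem $\star$ from the double ramification cycle relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Clader, Grushevsky, Janda and Zakharov that Pixton's double ramification cycle relations imply Theorem~$\star$ of Graber and Vakil, with an algorithm for the boundary expressions. One alternating sum of the relations yields a single degree-$g$ monomial in the $\psi$-classes plus boundary terms, so no system of relations has to be solved. The $\kappa$-classes require no further relations. The same argument derives the vanishing theorem of Looijenga and Ionel from the relation $\Theta^{g+1}=0$.
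\end{abstract}

\maketitle

\section{Introduction}

The tautological rings $R^*(\oM_{g,n})\subset CH^*(\oM_{g,n})$ form the least family of $\QQ$-subalgebras preserved by pushforward along gluing and forgetful maps \cite{FP}. They contain the cotangent classes $\psi_1,\dots,\psi_n$ and the classes
\[
\ka_b=\pi_*(\psi_{n+1}^{b+1}),\qquad \pi\colon\oM_{g,n+1}\to\oM_{g,n}.
\]
The restriction $R^*(\M_{g,n})$ to smooth curves is generated by these classes, and it vanishes in degrees far below the dimension of the moduli space.

\begin{theorem}[Looijenga \cite{Lo}, Ionel \cite{Io}]\label{thm:LI}
The group $R^k(\M_{g,n})$ is zero for $k\ge\max(g,1)$, and also for $k=g-1$ if $n=0$.
\end{theorem}

Ionel worked in cohomology. Graber and Vakil obtained her vanishing in the Chow ring from a statement about stable curves, which they named Theorem~$\star$. We give it in the stronger form due to Faber and Pandharipande, in which the classes on the strata are themselves tautological.

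\begin{theorem}[Theorem $\star$; \cite{GV,FP}]\label{thm:star}
Every class in $R^k(\oM_{g,n})$ is a sum of pushforwards of tautological classes from strata of curves with at least $k-g+1$ components of geometric genus zero.
\end{theorem}

The original proofs of Theorem~$\star$ use virtual localization on spaces of relative stable maps. Clader, Grushevsky, Janda and Zakharov found a constructive proof from the relations recalled in Section~\ref{sec:relations}. The purpose of this paper is to give a simpler proof of their two results, the second of which is the main one.

\begin{theorem}[\cite{CGJZ}]\label{thm:theta}
Theorem~\ref{thm:LI} follows, in the Chow ring, from the $\Theta$-relations.
\end{theorem}

\begin{theorem}[\cite{CGJZ}]\label{thm:main}
Theorem~\ref{thm:star} follows from Pixton's double ramification cycle relations. These relations give an algorithm that computes the expression in Theorem~\ref{thm:star} in the Chow ring. For $k\ge\max(g,1)$, the result is an explicit tautological class supported on the boundary.
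\end{theorem}

We write $\max(g,1)$ in place of $g$ only to exclude the fundamental class in genus zero.

The proof in \cite{CGJZ} extracts many coefficients from the relations on $\oM_{g,2g+3}$ and pushes them forward. It solves the resulting triangular system, and then separates the $\psi$- and $\ka$-classes by several more inductions. Clader, Janda, Wang and Zakharov \cite{CJWZ} later treated $\psi$-monomials by another triangular system, which is also the basis of the recent work of Janda and Wang \cite{JW}. Their boundary terms contain no $\ka$-classes, a refinement that is not part of Theorem~\ref{thm:main} and that we do not recover. Kramer, Labib, Lewanski and Shadrin \cite{KLLS} proved the vanishing in degrees at least $g$ from a different input, the $r$-spin relations specialized to $r=\frac12$. They push forward additional relations to reach the $\ka$-classes.

Our proof makes two simplifications. First, we choose the weights in Pixton's relation so that one alternating sum isolates one $\psi$-monomial of degree $g$. This replaces the elimination by a closed formula (Lemma~\ref{lem:formula}). Second, the familiar operator $\alpha\mapsto\pi_*(\psi_{n+1}\alpha)$ preserves both degree and boundary classes. It therefore reduces every monomial containing $\ka$-classes to $\psi$-monomials of the same degree (Corollary~\ref{cor:monomials}).

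Several ideas are taken from \cite{CGJZ}: working on $\oM_{g,2g+3}$, multiplying by $\psi$-classes at auxiliary points before forgetting them, discarding rational tails because a variable is missing, using finite differences, and the final count of vertices. The graph-by-graph form of the argument for rational tails appears in \cite{CJWZ}, where the monomial $\psi_1^g$ is already obtained from a single coefficient. No result of either paper is assumed here.

Section~\ref{sec:relations} states the relations, Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:example} carries out the algorithm on $\oM_{1,1}$. We work over $\mathbb{C}$, all Chow groups have rational coefficients, and $2g-2+n>0$ throughout.

\section{Pixton's relations and the $\Theta$-relations}\label{sec:relations}

\subsection{Stable graphs and boundary classes}

A stable graph $\Ga$ is the dual graph of a stable curve. It has vertices $v\in V$ of genus $g(v)$ and valence $n(v)$, edges $(h,h')\in E$ made of two half-edges, and one leg for each marking. Its genus $g$ satisfies
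\begin{equation}\label{eq:genus}
g-1=\#E+\sum_{v\in V}(g(v)-1).
\end{equation}
Let $\xi_\Ga\colon\oM_\Ga=\prod_v\oM_{g(v),n(v)}\to\oM_{g,n}$ be the gluing map. Given a monomial $\ga_v$ in the $\psi$-classes and $\ka_1,\ka_2,\dots$ on each factor, put
\[
[\Ga,\ga]=\xi_{\Ga*}\Big(\prod_v\ga_v\Big).
\]
This class has codimension $\#E+\sum_v\deg\ga_v$. Such classes span $R^*(\oM_{g,n})$ \cite[Appendix A]{GP}, and the input and output of our algorithm are linear combinations of them. By a \emph{boundary class} we mean a linear combination of classes $[\Ga,\ga]$ in which every graph has an edge.

\subsection{The relations}

Let $A=(a_1,\dots,a_n)$ be a vector of integers with sum zero. A \emph{weighting modulo $r$} of $\Ga$ assigns a number $w(h)\in\{0,\dots,r-1\}$ to each half of each edge, so that
\[
w(h)+w(h')\equiv0,\qquad \sum_{h\text{ at }v}w(h)+\sum_{\text{legs }j\text{ at }v}a_j\equiv0 \pmod r
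\]
for every edge $(h,h')$ and every vertex $v$. The class
\[
\frac{r^{-h^1(\Ga)}}{\#\Aut(\Ga)}\sum_w\prod_{(h,h')\in E}
\frac{1-e^{-\frac12w(h)w(h')(\psi_h+\psi_{h'})}}{\psi_h+\psi_{h'}}\in CH^*(\oM_\Ga)
\]
is a polynomial in $r$ for large $r$ \cite[Appendix]{JPPZ}. Let $W_\Ga(A)$ be its constant term. Pixton's class is
\begin{equation}\label{eq:pixton}
\Omega_{g,A}=\sum_\Ga\Omega_\Ga(A),\qquad
\Omega_\Ga(A)=\xi_{\Ga*}\Big(W_\Ga(A)\prod_j e^{\frac12a_j^2\psi_j}\Big).
\end{equation}
The proofs use two properties of the polynomial $W_\Ga(A)$ in the $\psi$-classes, both visible in the definition. It equals $1$ if $\Ga$ has no edges, and \emph{it depends on $A$ only through the sums $\sum_{j\text{ at }v}a_j$.}

Write $[\,\cdot\,]_k$ for the part of codimension $k$. The following are Pixton's double ramification cycle relations, the hypothesis of Theorem~\ref{thm:main}. We need only the case $k=g+1$.

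\begin{theorem}[{Clader--Janda \cite[Theorem 1.2]{CJ}}]\label{thm:DR}
For all $A$ and all $k>g$, one has $[\Omega_{g,A}]_k=0$ in $CH^k(\oM_{g,n})$.
\end{theorem}

On the locus $\M^{ct}_{g,n}$ of curves of compact type, $\Omega_{g,A}$ restricts to $\exp(s_A^*\Theta)$; see \cite{Ha,GZ} and \cite[Section 2.2]{CJ}. Here $s_A$ is the Abel--Jacobi map given by the divisor $\sum a_jp_j$, and $\Theta$ is the universal symmetric theta class, trivialized along the zero section. The \emph{$\Theta$-relations} $(s_A^*\Theta)^{g+1}=0$ thus say exactly that $[\Omega_{g,A}]_{g+1}$ vanishes on $\M^{ct}_{g,n}$.

\section{Proofs of the vanishing theorems}\label{sec:proofs}

\subsection{Some properties of forgetful maps}

Let $\pi\colon\oM_{g,n+1}\to\oM_{g,n}$ forget the last marking, let $D_i$ be the divisor given by its $i$-th section, and write $\psi^d=\psi_1^{d_1}\cdots\psi_n^{d_n}$. We recall the standard formulas \cite[Section 1]{AC}
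\begin{gather}
\psi^d=\pi^*\psi^d+\sum_{i:\,d_i>0}D_i\,\pi^*(\psi^d/\psi_i),\label{eq:psi}\\
\ka_b=\pi^*\ka_b+\psi_{n+1}^b,\qquad \psi_{n+1}D_i=0.\label{eq:kappa}
\end{gather}
The sum in \eqref{eq:psi} is a boundary class. Together with $\pi_*D_i=1$, $\ka_0=2g-2+n$ and the projection formula, these identities compute the pullback and pushforward of any monomial. For instance, they give the dilaton equation
\begin{equation}\label{eq:dilaton}
\pi_*(\psi_{n+1}\psi^d)=(2g-2+n)\,\psi^d.
\end{equation}
Applied one vertex at a time, they give the usual explicit rules for the classes $[\Ga,\ga]$.
\begin{enumerate}
\item[(a)] Multiplication by a $\psi$-class changes only $\ga$. Pullback by $\pi$ adds the new leg to each vertex $v$ in turn and pulls back $\ga_v$. Both operations preserve boundary classes.
\item[(b)] If $\Pi$ forgets some markings, then $\Pi_*[\Ga,\ga]$ is a linear combination of classes $[\Pi(\Ga),\ga']$. Here $\Pi(\Ga)$ is obtained from $\Ga$ by deleting those legs and stabilizing.
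\end{enumerate}

\subsection{A closed formula for $\psi$-monomials}

Let $d_1,\dots,d_n$ be positive integers with sum $g\ge1$. Add to the markings $1,\dots,n$ a marking $0$ and a set of markings
\[
Y=Y_0\sqcup Y_1\sqcup\dots\sqcup Y_n,\qquad \#Y_0=2,\qquad \#Y_i=2d_i-1\quad(1\le i\le n).
\]
There are now $2g+3$ markings. Let $\Pi\colon\oM_{g,2g+3}\to\oM_{g,n}$ forget the new ones, and put $\psi_Y=\prod_{y\in Y}\psi_y$.

Take a variable $t_j$ for each of the $2g+2$ markings $j\ne0$, and define weights $A(t)$ with sum zero by
\begin{equation}\label{eq:weights}
a_0=\sum_{y\in Y_0}t_y-\sum_{i=1}^nt_i,\qquad
a_i=t_i+\sum_{y\in Y_i}t_y,\qquad
a_y=-t_y,
\end{equation}
for $1\le i\le n$ and $y\in Y$. For any function $F(t)$, set
\[
\Delta F=\sum_{t\in\{0,1\}^{2g+2}}(-1)^{\sum_jt_j}F(t).
\]
This sum is zero if $F$ is independent of one of the variables. Hence, if $F$ is a polynomial of degree at most $2g+2$, then $\Delta F$ is its coefficient of $\prod_jt_j$. Finally, for each stable graph $\Ga$ of genus $g$ with these $2g+3$ legs, set
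\[
C_\Ga=\Pi_*\big(\psi_Y\cdot\Delta[\Omega_\Ga(A(t))]_{g+1}\big)\in R^g(\oM_{g,n}).
\]

\begin{lemma}\label{lem:formula}
The monomial $\psi^d$ is a boundary class on $\oM_{g,n}$. Explicitly,
\begin{equation}\label{eq:formula}
\frac{(4g)!}{(2g+n-3)!}\,\prod_{i=1}^n(2d_i-1)!!\cdot\psi^d
=-\sum_{\Ga:\ \Pi(\Ga)\text{ has an edge}}C_\Ga .
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side is a boundary class by (b), and $\sum_\Ga C_\Ga=0$ by Theorem~\ref{thm:DR}. It remains to compute $C_\Ga$ when $\Pi(\Ga)$ has no edges.

\smallskip
\emph{The graph with no edges contributes the left-hand side.} For this graph,
\[
[\Omega_\Ga(A(t))]_{g+1}=\sum_{\sum k_j=g+1}\ \prod_j\frac{a_j^{2k_j}\psi_j^{k_j}}{2^{k_j}k_j!},
\]
and $\Delta$ takes the coefficient of $\prod_jt_j$. In a term that contributes, $k_y=0$ for all $y\in Y$, since $a_y^2=t_y^2$. For $0\le i\le n$, the variables indexed by $Y_i$ must then all come from $a_i^{2k_i}$, so $2k_i\ge\#Y_i$. This means that
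\[
k_0\ge1,\quad k_1\ge d_1,\quad\dots,\quad k_n\ge d_n.
\]
These lower bounds add up to $g+1$, so they are equalities, and only one term contributes.

In that term the two variables indexed by $Y_0$ use up $a_0^2$, and each $a_i^{2d_i}$ supplies all $2d_i$ of its variables. The coefficient of $\prod_jt_j$ in $a_0^2\prod_{i=1}^na_i^{2d_i}$ is therefore $2\prod_{i=1}^n(2d_i)!$, and
\[
C_\Ga=\prod_{i=1}^n(2d_i-1)!!\cdot\Pi_*(\psi_Y\psi_0\psi^d).
\]
By \eqref{eq:dilaton}, the pushforward equals $(2g-2+n)(2g-1+n)\cdots(4g)\,\psi^d$.

\smallskip
\emph{If $\Ga$ has an edge and $\Pi(\Ga)$ has none, then $C_\Ga=0$.} Such a graph is a tree with one vertex of genus $g$ and all others of genus zero. So it has a genus-zero vertex $v$ that meets exactly one edge. At most one of the legs $1,\dots,n$ lies on $v$, for otherwise $v$ would survive in $\Pi(\Ga)$. Thus $v$ carries $m\le2$ legs outside $Y$.

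Let $\ell$ be the number of legs of $v$ in $Y$. The factor of $\oM_\Ga$ belonging to $v$ has dimension $\ell+m-2$, and $\psi_Y$ has degree $\ell$ on it. If $m<2$, then $\psi_Y=0$ on $\oM_\Ga$ and we are done. If $m=2$, the two legs are $0$ and some $i\in\{1,\dots,n\}$, and $\psi_Y\psi_0=\psi_Y\psi_i=0$ on $\oM_\Ga$. By \eqref{eq:pixton}, the weights $a_0$ and $a_i$ then enter $\psi_Y\cdot\Omega_\Ga(A)$ only through $W_\Ga(A)$, and hence only through $a_0+a_i$. The variable $t_i$ cancels in this sum and occurs in no other weight. So $\psi_Y\cdot\Omega_\Ga(A(t))$ is independent of $t_i$, and $\Delta$ annihilates it.
\end{proof}

\subsection{Arbitrary monomials}

\begin{corollary}\label{cor:monomials}
Every monomial of degree at least $\max(g,1)$ in the $\psi$- and $\ka$-classes on $\oM_{g,n}$ equals an explicitly computable boundary class.
\end{corollary}

\begin{proof}
We use induction on the number of $\ka$-factors, for all $n$ at once.

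Suppose there are none. By (a), we may assume that the degree is exactly $\max(g,1)$. After relabeling, the monomial is $\psi_1^{d_1}\cdots\psi_m^{d_m}$ with all $d_i>0$. If $g\ge1$, it is a boundary class on $\oM_{g,m}$ by Lemma~\ref{lem:formula}. If $g=0$, it is $\psi_1$, which is zero on the point $\oM_{0,3}$. In both cases \eqref{eq:psi} and (a) let us add the remaining markings one at a time.

For the inductive step, consider the operator $T(\alpha)=\pi_*(\psi_{n+1}\alpha)$. It takes boundary classes to boundary classes. Indeed, if the leg $n+1$ lies on a trivalent genus-zero vertex of $\Ga$, then $\psi_{n+1}[\Ga,\ga]=0$. Otherwise $\Ga$ stays stable when that leg is deleted, so it keeps its edges and (b) applies. Now write the given monomial as $\ka_b\beta$ with $b\ge1$. The projection formula gives
\[
\ka_b\beta=T(\psi_{n+1}^b\,\pi^*\beta).
\]
By \eqref{eq:psi} and \eqref{eq:kappa}, the argument of $T$ is obtained from $\psi_{n+1}^b\beta$ by replacing each $\ka_c$ with $\ka_c-\psi_{n+1}^c$. Its monomials have the same degree as $\ka_b\beta$ and fewer $\ka$-factors, so it is a boundary class by induction.
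\end{proof}

\subsection{Proof of Theorem~\ref{thm:LI} from the $\Theta$-relations}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
The preimage of the compact type locus under a forgetful map is the compact type locus. Every operation used above therefore commutes with restriction to these loci, and the identities of Lemma~\ref{lem:formula} and Corollary~\ref{cor:monomials} follow on $\M_{g,n}^{ct}$ from the $\Theta$-relations alone. Boundary classes vanish on $\M_{g,n}$, which settles the degrees $k\ge\max(g,1)$.

If $\alpha\in R^{g-1}(\M_g)$, then $\psi_1\pi^*\alpha$ lies in $R^g(\M_{g,1})=0$. Its pushforward along the proper map $\pi\colon\M_{g,1}\to\M_g$ is $(2g-2)\alpha$, so $\alpha=0$.
\end{proof}

\subsection{Proof of Theorem~$\star$ from Pixton's relations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with a linear combination of classes $[\Ga,\ga]$ of codimension $k$. Whenever a term has a vertex with $\deg\ga_v\ge\max(g(v),1)$, replace $\ga_v$ by the boundary class of Corollary~\ref{cor:monomials}. A composition of gluing maps is a gluing map, so this rewrites the term as a combination of classes $[\Ga',\ga']$ with more edges. A term of codimension $k$ has at most $k$ edges, so the procedure stops after at most $k$ rounds.

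In each term of the output, $\deg\ga_v\le g(v)-1$ at the vertices of positive genus, and $\deg\ga_v=0$ at those of genus zero. If there are $v_0$ of the latter, then \eqref{eq:genus} gives
\[
k=\#E+\sum_v\deg\ga_v\le\#E+\sum_v(g(v)-1)+v_0=g-1+v_0.
\]
Thus $v_0\ge k-g+1$, which is Theorem~\ref{thm:star}. If $k\ge\max(g,1)$, every graph in the output has an edge, since otherwise the procedure would still apply to its only vertex.
\end{proof}

\section{Example}\label{sec:example}

We illustrate the algorithm on $\oM_{1,1}$, the case worked out in \cite[Section 4]{CGJZ}. Take $g=n=d_1=1$, $Y_1=\{y\}$ and $Y_0=\{z,z'\}$. The left-hand side of \eqref{eq:formula} is $24\psi_1$. The graphs that matter on the right have a cycle and at most two edges. If the cycle is a loop, then $[\Omega_\Ga(A(t))]_2$ has degree at most two in $t$, so $C_\Ga=0$.

The other graphs consist of two vertices joined by two edges. Let $x$ be the absolute value of the sum of the weights at either vertex. The degree-zero part of $W_\Ga$ is the constant term in $r$ of
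\[
\frac1{8r}\sum_{w=0}^{r-1}w(r-w)\,|w-x|\,(r-|w-x|),
\]
which is $-\frac{x^4}{48}+\frac{x^2}{24}-\frac1{240}$. By \eqref{eq:weights}, $x$ involves all four variables only when the legs are divided as $\{1,z,z'\}$ and $\{0,y\}$. For this one graph, $x=|t_1+t_y-t_z-t_{z'}|$, and applying $\Delta$ gives $-\frac{24}{48}=-\frac12$.

The class $\psi_z\psi_{z'}$ has degree $2$ on $\oM_{0,5}$, and $\psi_y$ has degree $1$ on $\oM_{0,4}$. Hence $C_\Ga=-\xi_*1=-2\delta_{irr}$, where $\xi\colon\oM_{0,3}\to\oM_{1,1}$ is the gluing map and $\delta_{irr}$ is the class of the divisor of curves with a non-separating node. Formula \eqref{eq:formula} becomes
\[
\psi_1=\tfrac1{12}\delta_{irr}.
\]
Pulling back to $\oM_{1,2}$ and exchanging the markings gives $\psi_2=\frac1{12}\delta_{irr}+D_1$. Since $T(D_1)=0$ and $T(\delta_{irr})=\delta_{irr}$, we also get
\[
\ka_1=T(\psi_2)=\tfrac1{12}\delta_{irr}.
\]

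\begin{thebibliography}{CGJZ}

\bibitem[AC]{AC}
E.~Arbarello and M.~Cornalba, Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves, \emph{J. Algebraic Geom.} 5 (1996), 705--749.

\bibitem[CGJZ]{CGJZ}
E.~Clader, S.~Grushevsky, F.~Janda and D.~Zakharov, Powers of the theta divisor and relations in the tautological ring, \emph{Int. Math. Res. Not.} 2018, no.~24, 7725--7754; arXiv:1605.05425.

\bibitem[CJ]{CJ}
E.~Clader and F.~Janda, Pixton's double ramification cycle relations, \emph{Geom. Topol.} 22 (2018), 1069--1108.

\bibitem[CJWZ]{CJWZ}
E.~Clader, F.~Janda, X.~Wang and D.~Zakharov, Topological recursion relations from Pixton's formula, \emph{Michigan Math. J.} 73 (2023); arXiv:1704.02011.

\bibitem[FP]{FP}
C.~Faber and R.~Pandharipande, Relative maps and tautological classes, \emph{J. Eur. Math. Soc.} 7 (2005), 13--49.

\bibitem[GP]{GP}
T.~Graber and R.~Pandharipande, Constructions of nontautological classes on moduli spaces of curves, \emph{Michigan Math. J.} 51 (2003), 93--109.

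\bibitem[GV]{GV}
T.~Graber and R.~Vakil, Relative virtual localization and vanishing of tautological classes on moduli spaces of curves, \emph{Duke Math. J.} 130 (2005), 1--37.

\bibitem[GZ]{GZ}
S.~Grushevsky and D.~Zakharov, The double ramification cycle and the theta divisor, \emph{Proc. Amer. Math. Soc.} 142 (2014), 4053--4064.

\bibitem[Ha]{Ha}
R.~Hain, Normal functions and the geometry of moduli spaces of curves, in \emph{Handbook of Moduli, Vol.~I}, International Press, 2013, 527--578.

\bibitem[Io]{Io}
E.-N.~Ionel, Topological recursive relations in $H^{2g}(\M_{g,n})$, \emph{Invent. Math.} 148 (2002), 627--658.

\bibitem[JPPZ]{JPPZ}
F.~Janda, R.~Pandharipande, A.~Pixton and D.~Zvonkine, Double ramification cycles on the moduli spaces of curves, \emph{Publ. Math. IH\'ES} 125 (2017), 221--266.

\bibitem[JW]{JW}
F.~Janda and X.~Wang, Structures in topological recursion relations, arXiv:2601.20673.

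\bibitem[KLLS]{KLLS}
R.~Kramer, F.~Labib, D.~Lewanski and S.~Shadrin, The tautological ring of $\M_{g,n}$ via Pandharipande--Pixton--Zvonkine $r$-spin relations, \emph{Algebr. Geom.} 5 (2018); arXiv:1703.00681.

\bibitem[Lo]{Lo}
E.~Looijenga, On the tautological ring of $\M_g$, \emph{Invent. Math.} 121 (1995), 411--419.

\end{thebibliography}

\end{document}
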